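\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbK}{\mathbb{K}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\vspace{2mm}\noindent\underline{Step #1.}\ \ }

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
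\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Base point free theorem for lc pairs over $\Fp$]
{On base point free theorem for log canonical pairs of arbitrary dimension over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura and Witaszek proved the base point free theorem for log canonical threefolds over $\Fp$ when $p>5$. We extend it to log canonical pairs $(X,\Delta)$ over $\Fp$ which admit a log resolution, in every dimension and every characteristic. If $D$ and $D-(K_X+\Delta)$ are nef, then $D$ is semiample if and only if it is abundant on $X$ and on every log canonical centre. Abundance need not be checked on those of these varieties on which $D-(K_X+\Delta)$ is big.
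\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, a nef divisor $D$ on a projective klt pair $(X,\Delta)$ is semiample as soon as $D-(K_X+\Delta)$ is nef and big. For threefolds of characteristic $p>5$ this was established in \cite{Birkar}, \cite{Xu} and \cite{BW}, after the work of Keel \cite{Keel}. For log canonical pairs the statement is false in general, already in dimension two. The field $\Fp$ is an exception. Building on \cite{MNW}, where $D$ is assumed to be big, Nakamura and Witaszek obtained the following result.

\begin{theorem}[{\cite[Theorem 1.2]{NW}}]\label{theorem:NW}
Suppose that $p>5$. On a projective log canonical threefold $(X,\Delta)$ over $\Fp$, every nef $\mbQ$-Cartier $\mbQ$-divisor $D$ with $D-(K_X+\Delta)$ nef and big is semiample.
\end{theorem}

Their proof uses the three-dimensional minimal model program. This program has since been extended to log canonical pairs (see \cite{HNT}) and to $p=5$ (\cite{HW}), and abundance for threefolds is the subject of the recent papers \cite{ZXu}, \cite{BWX} and \cite{OAI}. Much less is known in higher dimension; see \cite{Waldron} for fourfolds.

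If one replaces ``threefold'' by ``$n$-fold'' in Theorem \ref{theorem:NW}, the resulting statement contains the abundance conjecture over $\Fp$ in dimension $n-1$ (Proposition \ref{proposition:cone}). The reason is that bigness can be lost on a log canonical centre. The purpose of this paper is to show that the equality of the Iitaka and numerical dimensions on such centres is the only obstruction. By a \emph{log canonical stratum} we mean $X$ itself or a log canonical centre.

\begin{theorem}[Main theorem]\label{theorem:main}
Let $p$ be any prime, and let $(X,\Delta)$ be a projective log canonical pair over $\Fp$, of any dimension, which admits a log resolution. Let $D$ be a nef $\mbQ$-Cartier $\mbQ$-divisor such that $M_X:=D-(K_X+\Delta)$ is nef. Then the following are equivalent.
\begin{enumerate}
\item $D$ is semiample.
\item $D|_V$ is abundant for every log canonical stratum $V$.
\item For every log canonical stratum $V$, there is $\lambda\in\mbQ_{\ge0}$ such that $(D+\lambda M_X)|_V$ is abundant.
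\end{enumerate}
\end{theorem}

Condition (3) holds on $V$ when $M_X|_V$ is big, and in low dimension it follows from known results. This gives the next corollary.

\begin{corollary}\label{corollary:bpf}
Let $(X,\Delta)$, $D$ and $M_X$ be as in Theorem \ref{theorem:main}. Then $D$ is semiample, provided that every log canonical stratum $V$ satisfies one of the following:
\begin{enumerate}
\item $(D+M_X)|_V$ is big;
\item $\dim V\le1$;
\item $\dim V=2$, and either $V$ is a divisor or $(X,\Delta)$ is snc at the generic point of $V$.
\end{enumerate}
\end{corollary}

Threefolds have log resolutions (\cite{CP}), and their log canonical centres satisfy (2) or (3). Hence Theorem \ref{theorem:NW}, for every $p$, is a special case. For a dlt pair, bigness is required only on the strata of dimension at least three.

Theorem \ref{theorem:main} also applies when nothing is big. For $K_X+\Delta$, the first assertion below is the analogue over $\Fp$ of theorems of Kawamata \cite{Kawamata} and Fujino--Gongyo \cite{FG} in characteristic zero. The second uses the papers on threefold abundance quoted above.

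\begin{corollary}\label{corollary:abundance}
Let $(X,\Delta)$ be a projective log canonical pair over $\Fp$ which admits a log resolution.
\begin{enumerate}
\item If $K_X+\Delta$ is nef, and abundant on every log canonical stratum, then it is semiample. The same holds for $-(K_X+\Delta)$.
\item Assume that $(X,\Delta)$ is a dlt fourfold and $p>3$. If $K_X+\Delta$ is nef and abundant, for instance nef with $\kappa(K_X+\Delta)\ge3$, then it is semiample.
\end{enumerate}
\end{corollary}

We do not prove the abundance conjecture, so the literal $n$-dimensional version of Theorem \ref{theorem:NW} is not obtained here. Nor do we remove the assumption that a log resolution exists.

The proof of Theorem \ref{theorem:main} does not use the minimal model program. We study chains of $D$-trivial curves and show, by induction on the strata of a log resolution, that their equivalence classes are closed. Along such a chain, the multiplicities of a section of $N+jD$ control each other independently of $j$, where $N$ is a fixed ample divisor. On the other hand, by iterating the trace of Frobenius we raise the multiplicity at one point while keeping it bounded at a distant point, without enlarging $N$ (Proposition \ref{proposition:step}). The same device gives a connectedness theorem (Proposition \ref{proposition:connected}), which allows us to glue over a finite field.

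Several ideas come from earlier work. The equivalence relation was considered by Keel \cite{Keel}. The trace map is used as in \cite{Schwede} and \cite{CTX}, and Lemma \ref{lemma:cut} is a variant of the cutting argument of \cite{CTX}. Iterating with a fixed ample twist goes back to Siu \cite{Siu}; see \cite{Patakfalvi} in positive characteristic. The division into horizontal and vertical boundary is as in \cite{Fukuda}. The gluing is modelled on \cite{Fujino}, \cite[Chapters 4 and 5]{KollarBook} and \cite{MNW}. For the connectedness principle, see \cite{BirkarConn} and \cite{FS} in characteristic zero, and \cite{FW} for threefolds with $p>5$.

\subsection*{Notation and conventions}
\begin{itemize}
\item In a pair $(X,\Delta)$, the $\mbQ$-divisor $\Delta$ is effective. A \emph{log resolution} is a projective birational morphism $\pi\colon Y\to X$ such that $Y$ is smooth and the divisor $\Delta_Y$ given by $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ has snc support. A log canonical pair is \emph{dlt} if it is snc at the generic points of its log canonical centres.
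\item A nef divisor on a projective variety is \emph{abundant} if $\kappa=\nu$ for its pullback to the normalization. We often omit pullbacks from the notation. Closed subsets carry the reduced structure.
\item We fix an uncountable algebraically closed field $\mbK\supset\Fp$. Unless stated otherwise, points, curves and sections are taken over $\mbK$. If a variety over $\mbK$ is covered by countably many constructible sets, then it is covered by finitely many of them.
\item A \emph{system} $\Sigma$ is a finite non-empty set of non-zero rational sections of a line bundle. We write $\mfb(\Sigma)$ for the fractional ideal which it generates, and $\Sigma\Sigma'$ and $\Sigma^d$ for sets of products. For a function $v$ on sections, $v(\Sigma)$ is its minimum on $\Sigma$.
\item The letter $q$ always denotes a power of $p$.
\end{itemize}

\section{Preliminaries}

We first collect three facts from \cite{Keel}.

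\begin{lemma}[{\cite[Lemmas 2.16 and 2.10, Theorem 0.2]{Keel}}]\label{lemma:Keel}
Let $L$ be a line bundle on a projective variety $X$ over $\Fp$.
\begin{enumerate}
\item If $L\equiv0$, then $L$ is torsion.
\item If $X$ is normal and $L$ is semiample on a projective variety surjecting onto $X$, then $L$ is semiample.
\item If $L$ is nef and big, and semiample on every proper closed subset, then $L$ is semiample.
\end{enumerate}
\end{lemma}

We use Fujita's vanishing theorem for projective morphisms to affine varieties (\cite[Theorem 1.5]{Keeler}): given a coherent sheaf $\mathcal F$, there is an ample divisor $H$ such that $\mathcal F(H')$ has no higher cohomology whenever $H'-H$ is nef. Here is a consequence.

\begin{lemma}\label{lemma:Fujita}
Let $V$ be a variety which is projective over an affine variety. Let $\Sigma$ be a system of rational sections of $P$, and set $\mfb=\mfb(\Sigma)$. There are $d_0$ and an ample divisor $H$ such that
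\[
H^1\big(V,\mfb^d(dP+H')\big)=0,\qquad H^0\big(V,\mfb^d(dP+H')\big)=\Sigma^d\cdot H^0(V,H')
\]
whenever $d\ge d_0$ and $H'-H$ is nef.
\end{lemma}
\begin{proof}
The system embeds the blow-up $V'$ of $\mfb$ in some $V\times\mbP^n$. For $d\gg0$, the sheaf $\mcO_{V'}(d)$ has direct image $\mfb^d(dP)$ and no higher direct images. Apply Fujita's theorem to $\mcO_{V'}$ and to the ideal of $V'$, twisted by $H'\boxtimes\mcO(d)$.
\end{proof}

Let $L$ be a nef line bundle on a projective scheme $X$ over $\Fp$. Two points are \emph{equivalent} if they are equal or lie on a connected curve of $L$-degree zero. We write $[x]$ for the class of $x$. Fix a projective embedding, and let $R_d\subset X\times X$ be the set of pairs which are equal or are joined by such a curve of degree at most $d$. Since Chow varieties are proper, $R_d$ is closed and defined over $\Fp$. We set $R_d(x)=\{y\mid(x,y)\in R_d\}$. A closed set of equivalent pairs is contained in some $R_d$.

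\begin{lemma}\label{lemma:numerical}
The two pullbacks of $L$ to $R_d$ are numerically equivalent. In particular, $L$ is numerically trivial on every closed subset of a class.
\end{lemma}
\begin{proof}
Let $(\beta_1,\beta_2)\colon C\to R_d$ be a morphism from a smooth projective curve. We claim that $\deg\beta_1^*L=\deg\beta_2^*L$. The two images of the geometric generic point of $C$ are joined by a chain of $L$-trivial curves. Replace $C$ by a finite cover and consider the links one at a time. We may then assume that $\beta_1$ and $\beta_2$ come from two sections of a smooth projective surface over $C$ which maps to $X$, and that $L$ has degree zero on the fibres. As $L$ is nef, the Hodge index theorem shows that it is numerically a multiple of a fibre. The claim follows.
\end{proof}

The next lemma is a version of Kawamata's description of abundant divisors (cf.\ \cite{Kawamata}).

\begin{lemma}\label{lemma:descent}
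Let $Q$ and $L$ be nef $\mbQ$-divisors on a smooth projective variety $T$ over $\Fp$. Assume that $Q$ is abundant and that $aQ-L$ is nef for some $a>0$. Then there are morphisms of normal projective varieties $\rho\colon T'\to T$ and $f\colon T'\to Z$, with $\rho$ birational and $f_*\mcO_{T'}=\mcO_Z$, such that
\[
\rho^*Q\sim_{\mbQ}f^*Q_Z,\qquad\rho^*L\sim_{\mbQ}f^*L_Z,
\]
where $Q_Z$ and $L_Z$ are nef $\mbQ$-Cartier divisors and $Q_Z$ is big.
\end{lemma}
\begin{proof}
Set $n=\dim T$ and $\kappa=\kappa(Q)$. We may assume that $\kappa<n$. A multiple of $Q$ gives $\rho$ and $f$ such that $\dim Z=\kappa$ and $Q-f^*A$ is $\mbQ$-effective for an ample $\mbQ$-divisor $A$. For $H$ ample,
\[
Q\cdot(f^*A)^{\kappa}\cdot H^{n-\kappa-1}\le Q^{\kappa+1}\cdot H^{n-\kappa-1}=0.
\]
So $Q$, and hence $L$, is numerically trivial on the general fibre. Flatten $f$ and a multisection of $f$, and normalize. Then $Q$ and $L$ are numerically trivial on all fibres, and some subvariety $Z_1\subset T'$ is finite and surjective over $Z$.

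Let $L_Z$ be the norm of $L|_{Z_1}$ divided by $\deg(Z_1/Z)$. Let $Z_2$ be the normalization of $Z$ in a normal closure of the function field of $Z_1$. The pullback of $L_Z$ to $Z_2$ is the average of the $\sigma^*L$, where $\sigma$ runs over the $Z$-morphisms $Z_2\to Z_1$. By Lemma \ref{lemma:numerical}, we have $L\equiv\sigma^*L$ on $T'\times_ZZ_2$. Thus $\rho^*L\equiv f^*L_Z$, and Lemma \ref{lemma:Keel} (1) applies. The same argument gives $Q_Z$, which is big since $\kappa(Q_Z)=\dim Z$.
\end{proof}

Adding multiples of $L$ to an ample divisor produces high multiplicity at a point, with base locus inside one class.

\begin{lemma}\label{lemma:cut}
Let $L\not\equiv0$ be a nef line bundle and $A$ an ample line bundle on a projective variety $Z$. For every point $z$ and integer $a>0$, there are $l>0$ and $m\ge0$ such that the base locus of $H^0(Z,\mfm_z^{al}(lA+mL))$ is contained in $[z]$.
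\end{lemma}
\begin{proof}
Consider the triples $(l,m,\mfa)$ in which $\mfa\subset\mfm_z^{al+1}$ is an ideal, possibly zero, and $\mfa(lA+mL)$ is globally generated. Choose one for which the zero set $W$ of $\mfa$ is minimal. By Lemma \ref{lemma:Fujita}, there is $l_1$ such that, for $d\gg0$ and all $m'\ge0$, the sheaf $\mfa^d(P)$ is globally generated and has vanishing $H^1$, where
\[
P=(dl+l_1)A+(dm+m')L.
\]
For $d>al_1$ we have $\mfa^d\subset\mathfrak n:=\mfm_z^{a(dl+l_1)+1}$. Every section of $\mathfrak n(P)$ vanishes on $W$, since otherwise we could add it to $\mfa^d$ and contradict the minimality.

If $W$ were disconnected, the vanishing of $H^1$ would give a section of $P$ which lies in $\mfa^d$ near $z$ and does not vanish on another connected component. So $W$ is connected. Suppose that $W$ contains a curve $C$ with $L\cdot C>0$. For $d\gg0$, the map $H^0(Z,P)\to H^0(C,P)$ is surjective for all $m'$. For $m'\gg0$, the dimension of its target exceeds the colength of $\mathfrak n$, which is again a contradiction. Hence $W\subset[z]$.
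\end{proof}

Multiplicities propagate along curves.

\begin{lemma}\label{lemma:mult}
Let $C$ be an irreducible projective curve in a smooth variety $T$. There is a constant $c$ such that
\[
\mult_xC\cdot\ord_xu\le P\cdot C+c\ord_yu
\]
for all $x,y\in C$, all line bundles $P$, and all non-zero $u\in H^0(T,P)$.

In particular, if $x$ and $y$ are equivalent and $u_i$ are non-zero sections of $P+m_iL$ with $\ord_yu_i$ bounded, then $\ord_xu_i$ is bounded.
\end{lemma}
\begin{proof}
Let $a\le\ord_yu$ be the least order of $u$ at a point of $C$. The $a$-jets of $u$ give a non-zero section of $\mathrm{Sym}^a\Omega_T\otimes P$ on the normalization of $C$. Its local coefficients are Hasse derivatives of $u$ of order $a$. Hence it vanishes over $x$ with total order at least $(\ord_xu-a)\mult_xC$. Embed the pullback of $\Omega_T$ in a sum of copies of an ample line bundle $H$ on the normalization. Then this total order is at most $P\cdot C+a\deg H$.
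\end{proof}

Lastly, semiampleness descends from the normalization when the classes are closed. We use Koll\'ar's theorem \cite[Theorem 6]{KollarQuot}: a finite set-theoretic equivalence relation on a scheme of finite type in characteristic $p$ has a geometric quotient as an algebraic space. The quotient map is finite.

\begin{lemma}\label{lemma:glue}
Let $L$ be a nef line bundle on a reduced projective scheme $X$ over $\Fp$. If $L$ is semiample on the normalization $\overline X$ and all classes in $X$ are closed, then $L$ is semiample.
\end{lemma}
\begin{proof}
Let $g\colon\overline X\to Z$ be the semiample fibration. We may assume that $L=g^*L_Z$ on $\overline X$, with $L_Z$ ample. A \emph{path of length $n$} is a point $(x_1,y_1,\dots,x_n,y_n)$ of $\overline X^{2n}$ such that $x_i$ and $y_i$ have the same image in $X$ and $g(y_i)=g(x_{i+1})$. Its ends are $g(x_1)$ and $g(y_n)$. These paths form a reduced projective scheme $\Pi_n$ over $\Fp$, on which we have an isomorphism $\theta$ between the two pullbacks of $L_Z$.

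The preimage of a class in $\overline X$ is closed and $L$-trivial, so its image in $Z$ is finite. Thus paths starting at a given point of $Z$ reach only finitely many points. Consider the points from which paths of length $n+1$ reach nothing more than paths of length $n$. They form constructible sets which increase with $n$ and cover $Z$. Hence, for some $n$, every path has the same ends as a path of length $n$.

On the closed paths of length at most $2n+1$, the isomorphism $\theta$ is a unit on a reduced projective scheme over $\Fp$, so it has finite order. After replacing $L$ by a multiple, it is the identity. By induction on the length, $\theta$ now depends only on the ends of a path.

Let $\widehat Z$ and $\widehat\Pi_n$ be the spectra of the section rings. Using $\theta$, we get two finite maps $\widehat\Pi_n\to\widehat Z$. Their image in $\widehat Z\times\widehat Z$, together with all pairs of vertices, is a finite $\mathbb G_m$-stable equivalence relation. Its quotient exists, and is affine by Chevalley's theorem. So the section ring of $L_Z$ is finite over the graded subring of invariants, and the invariant sections of positive degree have no common zero on $Z$. Such a section is constant on the fibres of $\overline X\to X$. It therefore descends to the weak normalization of $X$, and a power of it descends to $X$ (\cite[Lemma 1.4]{Keel}).
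\end{proof}

\section{Lifting sections by the trace map}\label{section:trace}

In this section and the next, $\pi\colon Y\to X$ is a log resolution of a projective log canonical pair over $\Fp$. We write
\[
\Delta_Y=S_Y+B-E,
\]
where $S_Y$ is reduced, $B$ has coefficients in $(0,1)$, $E$ is effective, and no two of them have a common component. Note that $E$ is $\pi$-exceptional. We fix $r>0$ such that $r\Delta_Y$ is integral. Further, $L$ is the pullback of a nef Cartier divisor on $X$, and we assume that
\[
M:=L-(K_Y+\Delta_Y)\quad\text{is nef.}
\]

A \emph{stratum} is $Y$ or an irreducible component of an intersection of components of $S_Y$. Given a stratum $T_0$, let $S$ be the sum of the components of $S_Y$ not containing $T_0$, and set
\[
K:=K_Y+S_Y-S,\qquad\Theta:=S+B-E.
\]
Then $K$ restricts to $K_{T_0}$, the restriction of $\Theta$ has snc support, and $K+\Theta=L-M$. We treat two cases simultaneously.
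\begin{itemize}
\item \emph{Global case.} Here $T=T_0$, and $\mcN$ is the set of nef Cartier divisors on $Y$.
\item \emph{Local case.} Here $L|_{T_0}$ is semiample with fibration $T_0\to Z_0$, and $T=T_0\times_{Z_0}Z$ for an \'etale morphism $Z\to Z_0$ from an affine variety over $\mbK$. We require a section $\ell$ of a positive multiple of $L|_{T_0}$ to be nowhere zero on $T$. The set $\mcN$ consists of the divisors $P+mL$, with $P$ a nef Cartier divisor on $Y$ and $m\in\mbZ$. Positivity on $T$ is meant over $Z$.
\end{itemize}
Divisors on $Y$ and their pullbacks to $T$ are denoted by the same letters. The strata of $(T,S)$ are defined as above, and include $T$.

\begin{definition}
Let $S'$ be a union of strata of $(T,S)$. An effective divisor $G$ on $T$ is \emph{transverse along $S'$} if $G\le kS+G'$ for some $k\ge1$ and some effective divisor $G'$ which contains no stratum lying in $S'$.
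\end{definition}

Blowing up a stratum preserves our setting, and it replaces $S$ by its reduced preimage.

\begin{lemma}[{cf.\ \cite{KollarTor}}]\label{lemma:toroidal}
After a sequence of blow-ups of $Y$ along strata properly contained in the strict transforms of $T_0$, the pullback of a given effective divisor $G$ on $T$ becomes transverse along the whole of $T$.
\end{lemma}
\begin{proof}
At the generic point of each stratum $W\subsetneq T$, expand an equation of $G$ as a power series in the equations of the components of $S$. The monomials which occur generate a monomial ideal $\mfa_W$. By \cite{Goward}, we can make all $\mfa_W$ invertible by blowing up strata of codimension two in $T_0$ and its transforms. We blow up $Y$ along the same centres.

A monomial valuation centred at a new stratum $W_1$ is also a monomial valuation centred at some $W$, so it has the same value on $G$ and on $\mfa_W$. Hence, near the generic point of $W_1$, the pullback of $G$ is the divisor of $\mfa_W$. This divisor is supported on the boundary.
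\end{proof}

\subsection{The trace map}
For a Cartier divisor $P$ on $T$, the trace of Frobenius $\Tr_q$ sends sections of $(1-q)K+qP$ to sections of $P$, and $\Tr_q(a^qg)=a\Tr_q(g)$. We use the following standard properties (cf.\ \cite{Schwede}).
\begin{itemize}
\item The map $h\mapsto\Tr_q(gh)$ is surjective at a point $x$ if and only if $g\notin\mfm_x^{[q]}$.
\item If $\zeta$ is the equation of a reduced snc divisor, then $g\mapsto\Tr_q(\zeta^{q-1}g)$ is a surjective map of sheaves. It preserves the ideal of each stratum of the divisor, and it induces the analogous map on that stratum.
\end{itemize}
From now on $\zeta$ is the equation of $S$, and $\phi_q(g):=\Tr_q(\zeta^{q-1}g)$.

By a valuation we mean a positive integral multiple of the order along a prime divisor over $T$. Let $\ld_0(v)$ and $\ld(v)=\ld_0(v)-v(\Theta)$ be its log discrepancies for $(T,0)$ and $(T,\Theta)$. The trace is also regular at the generic point of that prime divisor. Hence, for every rational section $g$,
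\begin{equation}\label{eq:valuation}
q\,v(\Tr_q(g))\ge v(g)-(q-1)\ld_0(v).
\end{equation}

By Fujita's theorem, we can fix an ample divisor $N_0$ on $Y$ such that:
\begin{itemize}
\item $N_0-K-S$ and $N_0-K-S-\lceil B\rceil$ are ample;
\item $H^0(Y,N)\to H^0(T_0,N)$ is surjective when $N-N_0$ is nef on $Y$;
\item if $N$ is a divisor on $T$ with $N-N_0$ nef, then $N$ is very ample and
\begin{equation}\label{eq:onto}
\Tr_q\colon H^0\big(T,(1-q)(K+C)+qN\big)\longrightarrow H^0(T,N)
\end{equation}
is surjective for $C=S$ and for $C=S+\lceil B\rceil$.
\end{itemize}
It suffices to arrange \eqref{eq:onto} for $q=p$ and to iterate. We call the divisors in $N_0+\mcN$ \emph{sufficiently ample}.

\begin{lemma}\label{lemma:trace}
Let $S'$ be a union of strata of $(T,S)$, and let $\Gamma$ be an effective divisor containing no stratum which lies in $S'$. There is $\epsilon>0$ with the following property. For $N$ sufficiently ample, $u\in H^0(T,N)$ and $q\gg0$, there is a section $g$ of $(1-q)(K+S)+qN$ such that
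\[
\divi(g)\ge qB+\epsilon q\Gamma\quad\text{and}\quad\phi_q(g)|_{S'}=u|_{S'}.
\]
\end{lemma}
\begin{proof}
Let $\gamma$ and $\beta$ be the equations of $\Gamma$ and $\lceil B\rceil$. For $x\in S'$, the restriction of $\gamma$ to the smallest stratum through $x$ is non-zero, and its order at $x$ is bounded independently of $x$. So we can fix $q_1$ such that $\zeta^{q_1-1}\gamma\notin\mfm_x^{[q_1]}$ for all $x\in S'$. Then $h\mapsto\phi_{q_1}(\gamma h)|_{S'}$ is a surjective map of sheaves.

Take $q_2$ large, so that in particular $(1-1/q_2)\lceil B\rceil\ge B$. By \eqref{eq:onto}, we have $u=\phi_{q_2}(\beta^{q_2-1}h_2)$ for a section $h_2$ of
\[
N+(q_2-1)(N-K-S-\lceil B\rceil).
\]
This divisor is as ample as we wish, uniformly in $N$. By Fujita's theorem, $h_2=\phi_{q_1}(\gamma h_1)$ on $S'$, where $h_1$ is a section of a divisor to which \eqref{eq:onto} applies. For $q=q_1q_2q_3$, write $h_1=\phi_{q_3}(h_3)$. Then $g=\beta^{(q_2-1)q_1q_3}\gamma^{q_3}h_3$ works, with $\epsilon=1/(q_1q_2)$.
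\end{proof}

The sections which we construct have poles along $E$. Since $E|_T$ need not be exceptional, we control these poles on $Y$. Set $Y^\circ=Y\setminus\Supp E$.

\begin{definition}
Let $P$ be a Cartier divisor on $Y$. A rational section of $P$ on $T$ is \emph{admissible} if it is a sum of products $u|_T\cdot h$, where $u\in H^0(Y^\circ,P-P')$, $h\in H^0(T,P')$ and $P'\in\mcN$. We write $\mcA(P)$ for the set of these sections.
\end{definition}

Products of admissible sections are admissible, and $H^0(T,P)\subset\mcA(P)$ for $P\in\mcN$.

\begin{lemma}\label{lemma:admissible}
Let $N$ be sufficiently ample.
\begin{enumerate}
\item Given $q$, every element of $\mcA(P)\cdot H^0(T,N)$ is a sum of sections $a^q\cdot u|_T$, with $u\in H^0(Y^\circ,P+N+qmL)$ and $a\in H^0(T,-mL)$. In the global case, $m=0$.
\item If $P+N=(1-q)K+qP'$, then $\Tr_q\big(\mcA(P)\cdot H^0(T,N)\big)\subset\mcA(P')$.
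\item For each $P$, there is an effective divisor $F$ supported on $E$ such that $\mcA(P+mL)\subset H^0(T,P+F+mL)$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), it is enough to treat sections of sufficiently ample divisors on $T$. In the global case, they extend to $Y$. In the local case, let $Z_\ell\subset Z_0$ be the affine open set where $\ell\ne0$. As $Z\to Z_\ell$ is \'etale, $\mcO(Z)$ is spanned over $\mcO(Z_\ell)$ by $q$-th powers. By flat base change, our section is a sum of terms $a_0^qh/\ell^{qj}$, with $a_0\in\mcO(Z)$, $j\gg0$, and $h$ a section on $T_0$. Each $h$ extends to $Y$.

Assertion (2) follows from (1). Indeed, the trace commutes with \'etale base change, and the trace on $T_0$ is induced by the trace on $Y$ twisted by the equation of $S_Y-S$.

Since $E$ is exceptional, the sheaves $\pi_*\mcO_Y(P+N+jrE)$ form an increasing chain in $\mcO_X(\pi_*(P+N))$. This chain stabilizes. By the projection formula, the poles along $E$ of the sections in $H^0(Y^\circ,P+N+mL)$ are bounded independently of $m$. As $N$ is base point free on $T$, assertion (3) follows from (1).
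\end{proof}

\subsection{Raising the order of vanishing}\label{subsection:raising}
Fix a sufficiently ample divisor $N$, and set $N(j):=N+jL$ for $j\ge0$. Take $F$ as in Lemma \ref{lemma:admissible} (3) for $P=N$. Let $\wt T\to T$ be the blow-up of the ideal $\mcO(-S)+\mcO(-F)$, and let $\mcO(-J)$ be the inverse image of this ideal. On $\wt T$ we have
\[
S=\wt S+J,\qquad F=\wt F+J,\qquad\wt S\cap\wt F=\emptyset.
\]
Moreover $\wt S\simeq S$, because $S$ and $F$ have no common component.

Fix a union of strata $S'$ and a divisor $G\le kS+G'$ which is transverse along $S'$. Set $\Gamma:=G'+kF$. Then
\begin{equation}\label{eq:Gamma}
G\le\Gamma\quad\text{on }\wt T\setminus\wt S.
\end{equation}
Let $\epsilon$ be given by Lemma \ref{lemma:trace} for $\Gamma$ and $S'$. We decrease it so that $1/\epsilon$ is a multiple of $r$.

\begin{definition}\label{definition:lift}
Let $L'$ be a non-negative multiple of $L$, let $s\in H^0(S,L')$, and let $S^*$ be the locus where $s\ne0$. Assume that $\emptyset\ne S^*\subset S'$. Let $v$ be a valuation whose centre is disjoint from $S^*$. We say that $\Lift(j,\mu)$ holds if, for some $m\ge0$, every $u\in H^0(T,N(j))$ has a \emph{lift} $\wt u\in\mcA(N(j)+mL')$ satisfying
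\[
\wt u=s^mu\ \text{ on }S^*\setminus\Supp E,\qquad v(\wt u)\ge\mu.
\]
\end{definition}

Clearly $\Lift(0,0)$ holds. Let $\wt S^*\subset\wt S$ correspond to $S^*$.

\begin{lemma}\label{lemma:lift}
Assume $\Lift(j,\mu)$. Let $U$ be the system of the non-zero lifts of a finite generating set of $H^0(T,N(j))$.
\begin{enumerate}
\item We have $\mfb(U)=\mcO_{\wt T}$ near $\wt S^*$.
\item Let $x$ be a point equivalent to a point of $S^*$, and assume that $v$ is bounded by a multiple of $\ord_x$ on $\mcO_{T,x}$. Then $\mu$ is bounded from above independently of $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a point of $S^*$, extend $s$ to a local section $\wt s$. Then $\wt u-\wt s^mu$ lies in $\mcO(F-S)$, which equals $\mcO(-\wt S)$ near $\wt S$. This gives (1).

If $y\in S^*$ and $u(y)\ne0$, then restriction to a component of $S$ shows that $\wt u$, as a section of $N(j)+F+mL'$, has order at most $\mult_yF$ at $y$. So (2) follows from Lemma \ref{lemma:mult}.
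\end{proof}

The following proposition is the main tool of the paper.

\begin{proposition}\label{proposition:step}
Let $l$ be a positive multiple of $r$, and let $b$ be an integer with $0\le b\le\epsilon l$.
\begin{enumerate}
\item Assume that $S'=T$. Let $\Sigma\subset\mcA(P)$ be a system such that
\[
l(N(j)-K-\Theta)-P\in\mcN,\qquad\mcO(-b\Gamma)\subset\mfb(\Sigma)\ \text{ on }\wt T.
\]
Let $w=v_1+v_2$ be a sum of two valuations, and let
\[
\mu'<w(\Sigma)/l-\ld(v_1)-\ld(v_2).
\]
Then every element of $H^0(T,N(j))$ is a sum of admissible sections with $w\ge\mu'$.
\item In the situation of Definition \ref{definition:lift}, assume $\Lift(i,\mu)$. Let $\alpha\ge1$ be an integer, let $P'\in\mcN$, and set $P=\alpha N(i)+P'$. Let $\Lambda\subset\mcA(P')$ be a system, and assume that
\[
l(N(j)-K-\Theta)-P\in\mcN,\qquad\mcO(-bG)\subset\mfb(\Lambda)\ \text{ near }S^*.
\]
Then $\Lift(j,\mu')$ holds for every $\mu'<(\alpha\mu+v(\Lambda))/l-\ld(v)$.
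\end{enumerate}
\end{proposition}
\begin{proof}
We choose large integers $k'$, $c_0$ and $q$, in this order, and set $d=\lfloor q/l\rfloor-c_0$. Define $N'$ by
\[
dP+N'=(1-q)(K+S)+qN(j)-dl(B-E).
\]
Explicitly,
\[
N'=N(j)+(q-1-dl)(N(j)-K-S)+d\big(l(N(j)-K-\Theta)-P\big).
\]
Thus $N'$ is sufficiently ample. Set $H'=N'-k'J$. Since $q-dl\ge c_0l$ and $-J$ is ample over $T$, our choices make $H'$ and $H'-\wt S$ as ample on $\wt T$ as Lemma \ref{lemma:Fujita} requires for the systems below.

Let $\delta$ be the canonical rational section of $dl(B-E)$, and set $\Phi(g):=\phi_q(\delta g)$. The sections $\delta$ and $\zeta$ are admissible. As $q-dl$ is bounded, \eqref{eq:valuation} gives
\begin{equation}\label{eq:Phi}
v(\Phi(g))\ge v(g)/q-\ld(v)-O(1/q)
\end{equation}
for each valuation $v$, uniformly in $g$.

Let $u\in H^0(T,N(j))$. Divide the section given by Lemma \ref{lemma:trace} by $\delta$. We have $\epsilon q\ge db+k'$ for $c_0$ large, and $J\le\Gamma$. So we obtain
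\[
g_0\in H^0\big(\wt T,\mcO(-db\Gamma)(dP+H')\big)\quad\text{with}\quad\Phi(g_0)|_{S'}=u|_{S'}.
\]

In (1), Lemma \ref{lemma:Fujita} shows that $g_0$ is a sum of products $\sigma h$, with $\sigma\in\Sigma^d$ and $h\in H^0(T,N')$. Each $\Phi(\sigma h)$ is admissible by Lemma \ref{lemma:admissible} (2). We have $w(\sigma h)\ge dw(\Sigma)$, and $d/q$ tends to $1/l$. Hence (1) follows from \eqref{eq:Phi}.

We turn to (2). Take $U\subset\mcA(N(i)+mL')$ as in Lemma \ref{lemma:lift}, and set $\Sigma=U^\alpha\Lambda$. Let $\Sigma'$ be the union of $\Sigma$ and a generating set of $H^0(T,P+\alpha mL')$. On $\wt T$, set
\[
\mathfrak s=\mfb(\Sigma),\qquad\mathfrak t=\mfb(\Sigma')=\mathfrak s+\mcO_{\wt T},\qquad\mathcal I=\mathfrak s^d(-\wt S).
\]
Let $\mathcal J\subset\mathfrak t^d$ be the subsheaf of sections which lie in $\mathcal I$ away from $\wt S$. Then $\mathcal J/\mathcal I$ is a coherent sheaf on a thickening of $\wt S$. A $p$-power of $s$ extends to this thickening, by taking the same power of local extensions $\wt s$.

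By Lemma \ref{lemma:lift} (1), we have $\mcO(-bG)\subset\mathfrak s$ near $\wt S^*$. Hence \eqref{eq:Gamma} shows that $g_0$ lies in $\mathcal J$ near $\wt S^*$. For $m'$ large and divisible, the class of $s^{qm'}g_0$ therefore extends to a global section of
\[
(\mathcal J/\mathcal I)(dP+H'+qm'L').
\]
Increasing $m'$, we may assume that this section is divisible by as high a power of $s$ as we like, and that $qm'\ge d\alpha m$. By Lemma \ref{lemma:Fujita} for $\Sigma$, it lifts to a global section $g$ of $\mathcal J(dP+H'+qm'L')$. We check that $\wt u:=\Phi(g)$ is the required lift.

First, Lemma \ref{lemma:Fujita} for $\Sigma'$ gives
\[
g\in\Sigma'^d\cdot H^0\big(T,N'+(qm'-d\alpha m)L'\big).
\]
So $\wt u\in\mcA(N(j)+m'L')$ by Lemma \ref{lemma:admissible} (2).

Second, at the generic points of $S^*$ we have $g\equiv\wt s^{qm'}g_0$ modulo the ideal of $S$. Since $\Phi$ preserves this ideal there, $\wt u=s^{m'}u$ on $S^*\setminus\Supp E$.

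Third, let $\xi$ be the generic point of the centre of $v$ on $\wt T$. If $\xi\notin\wt S$, then $g\in\mathfrak s^d$ at $\xi$. If $\xi\in\wt S$, then $v(\wt s)>0$, and $g\in\mathfrak s^d+\wt s^{\,e}\mathfrak t^d$ at $\xi$ with $e$ as large as we like. In both cases $v(g)\ge d(\alpha\mu+v(\Lambda))$. Thus $v(\wt u)\ge\mu'$ by \eqref{eq:Phi}.

It suffices to treat finitely many generators $u$, so one $m'$ works for all of them.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section \ref{section:trace}. We first pass from the boundary of a stratum to the stratum itself.

\begin{proposition}\label{proposition:extension}
Let $T$ be a stratum such that $L$ is semiample on $S\subset T$. Assume that there is a nef $\mbQ$-divisor $Q$ on $Y$ such that $Q|_T$ is abundant, $M-Q$ is nef, and $aQ-L$ is nef for some $a>0$. Then $L|_T$ is semiample.
\end{proposition}
\begin{proof}
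We may assume that $L|_T\not\equiv0$. Take $\rho\colon T'\to T$ and $f\colon T'\to Z$ as in Lemma \ref{lemma:descent}. If the strict transform of a component of $S$ dominates $Z$, then $L_Z$ is semiample by Lemma \ref{lemma:Keel} (2), and we are done.

Otherwise, since $Q_Z$ is big, we can write $\rho^*(l_1Q)\sim f^*A+G_1$. Here $l_1Q$ is Cartier on $Y$, $A$ is an effective very ample divisor, and $G_1$ is effective and contains the strict transform of $S$. Set
\[
G:=2\rho_*(f^*A+G_1)\sim2l_1Q.
\]
Then $G\ge S$. By Lemma \ref{lemma:toroidal}, after blowing up $Y$ and $T'$ we may assume that $G$ is transverse along $T$. We use Subsection \ref{subsection:raising} in the global case, with $N=N_0$ and $S'=T$. Let $a_0$ be an integer such that $\ld(\ord_x)\le a_0$ for all points $x$. Set $\gamma=2a_0+2$, and fix an integer $a_1$ with $\epsilon a_1>\gamma+a_0$. Steps 2 and 3 below are omitted when $S=\emptyset$.

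\step{1}\emph{There are integers $c$ and $d$ such that every point $x$ has a system $\Lambda_x\subset H^0(T,l_xQ+m_xL)$, with $l_x$ a positive multiple of $l_1$ and $0\le m_x<c$, satisfying}
\[
\ord_x(\Lambda_x)\ge a_1l_x,\qquad\mcO(-l_xG)\subset\mfb(\Lambda_x)\ \text{ outside }R_d(x).
\]

First we let $c$ and $d$ depend on $x$. Choose $x'\in\rho^{-1}(x)$. By Izumi's theorem (\cite{Rees}), a valuation centred at $x'$ is bounded on $\mcO_{T,x}$ by a multiple of $\ord_x$. So there is $e$ such that $\mfm_{x'}^{ej}\cap\mcO_{T,x}\subset\mfm_x^j$ for all $j$.

Apply Lemma \ref{lemma:cut} to a sufficiently divisible multiple of $L_Z$, the point $f(x')$ and the integer $ea_1l_1$. Pull back the resulting sections, and multiply them by the equation of $lG_1$. We get a system $\Lambda\subset H^0(T,ll_1Q+mL)$ for some $m$, with $\ord_x(\Lambda)\ge a_1ll_1$. If $W$ is the base locus on $Z$, then $\rho(f^{-1}(W))\subset[x]$, because $f$ has connected fibres. Outside this closed set, $\mcO(-lG/2)$ is integral over $\mfb(\Lambda)$. Hence a high power of $\Lambda$ has the required properties.

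For fixed $(l_x,m_x,d)$, consider the points $x$ for which a basis of $H^0(T,\mfm_x^{a_1l_x}(l_xQ+m_xL))$ has these properties. They form a constructible set, by generic flatness and base change. These countably many sets cover $T$, so finitely many do.

\step{2}\emph{The intersection of a class with $S$ is closed.}

We show that it is empty or one fibre of the semiample fibration of $L|_S$. Each fibre lies in a class. Suppose that $x,y\in S$ are equivalent and lie in different fibres. Choose a section $s$ of a multiple $L'$ of $L$ on $S$, with $s(x)=0$ and $s(y)\ne0$. Take coordinates at $x$ adapted to $\Theta$, the first of which defines a component of $S$. Let $v$ be the monomial valuation with weights $(e,1,\dots,1)$. Then $v(G)\ge e$, whereas $\ld(v)\le a_0$ for every $e$.

Apply Proposition \ref{proposition:step} (2) with $\Lambda$ consisting of the equation of $G$, and with $b=1$, $\alpha=l=2l_1/\epsilon$ and $j=i+1$. This is allowed, since $lM-2l_1Q$ is nef. For $e>l(a_0+1)$, we find that $\Lift(i,\mu)$ implies $\Lift(i+1,\mu+1)$. This contradicts Lemma \ref{lemma:lift} (2).

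\step{3}\emph{Assume that $R_d(x)\cap S=\emptyset$. Then $\Lift(ic,i\gamma)$ holds for all $i$, with $L'=0$, $s=1$ and $v=\ord_x$. In particular, $[x]\cap S=\emptyset$.}

Apply Proposition \ref{proposition:step} (2) with $\Lambda=\Lambda_x$, $b=l_x$ and $\alpha=l=l_x/\epsilon$. The divisor
\[
lM+l(c-1)L-l_xQ-m_xL
\]
is nef, and $\epsilon a_1-a_0>\gamma$. So $\Lift(j,\mu)$ implies $\Lift(j+c,\mu+\gamma)$. The last assertion follows from Lemma \ref{lemma:lift} (2).

\step{4}\emph{Assume that $R_d(x)$ meets neither $S$ nor $R_d(y)$. Then $y\notin[x]$, and every irreducible curve $C$ through $x$ and $y$ satisfies}
\begin{equation}\label{eq:Seshadri}
(c+1)L\cdot C\ge\mult_xC.
\end{equation}

Set $w=\ord_x+\ord_y$. We claim that, for every $i\ge0$ and $j=i(c+1)$, the space $H^0(T,N(j))$ lies in the span of a system $U\subset\mcA(N(j))$ with $w(U)\ge i$. This is clear for $i=0$. Assume it for $i$, so that $\mcO\subset\mfb(U)$.

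For $l$ large and divisible, consider the three systems
\[
\Lambda_x^{\epsilon l/l_x},\qquad\Lambda_y^{\epsilon l/l_y},\qquad U_x\subset\mcA(N(lc)).
\]
Here $U_x$ is given by $\Lift(lc,l\gamma)$ in Step 3, and is omitted if $S=\emptyset$. The difference between $2N+l(M+cL)$ and the divisor class of each of these systems is sufficiently ample. Multiply each system by a basis of the sections of this difference, and let $\Lambda\subset\mcA(2N+l(M+cL))$ be the union of the results. Then
\[
w(\Lambda)\ge l\gamma-\mult_yF.
\]
Since $R_d(x)\cap R_d(y)=\emptyset$, we have $\mcO(-\epsilon lG)\subset\mfb(\Lambda)$ everywhere. Near $\wt S$ we have $\mcO\subset\mfb(\Lambda)$, by Lemma \ref{lemma:lift} (1). Hence \eqref{eq:Gamma} gives $\mcO(-\epsilon l\Gamma)\subset\mfb(\Lambda)$ on all of $\wt T$.

Set $\Sigma=U^{l-2}\Lambda$, and let $P$ be its divisor class. Then
\[
l(N(j+c+1)-K-\Theta)-P=2jL,\qquad w(\Sigma)/l-2a_0\ge i+2-O(1/l).
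\]
Proposition \ref{proposition:step} (1) now proves the claim for $i+1$.

As $N(j)$ is base point free, some $u_i\in U$ has $\ord_yu_i\le0$, and then $\ord_xu_i\ge i$. Regard $u_i$ as a section of $N+F+i(c+1)L$. Both assertions follow from Lemma \ref{lemma:mult} by letting $i$ tend to infinity.

\step{5}\emph{Conclusion.}

If $[x]\cap S=\emptyset$, then $[x]=R_{2d}(x)$ by Step 4. Otherwise, Step 3 shows that $[x]$ is the union of the sets $R_d(y)$ for $y\in[x]\cap S$, and this union is closed by Step 2. So all classes are closed. The same holds in any closed subset $W\subset T$, since by Lemma \ref{lemma:numerical} its classes are the connected components of the sets $W\cap[x]$.

We prove, by induction on the dimension, that $L$ is semiample on every closed subset of $T$ defined over $\Fp$. By Lemma \ref{lemma:glue}, it suffices to treat the normalization of a subvariety $V$ of positive dimension. Let $x\in V(\mbK)$ lie over the generic point of $V$.

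Suppose that $[x]$ meets $S$ or contains a curve in $V$. Then $x$ is equivalent to a point $y\in W$, where $W$ is $S$ or a hyperplane section of $V$ over $\Fp$. In both cases $L|_W$ is semiample. The closure of $(x,y)$ in $V\times W$ over $\Fp$ surjects onto $V$. The two pullbacks of $L$ to it are $\mbQ$-linearly equivalent, by Lemma \ref{lemma:numerical} and Lemma \ref{lemma:Keel} (1). We conclude by Lemma \ref{lemma:Keel} (2).

In the remaining case, every curve in $V$ through $x$ contains a point $y\notin[x]$, so it satisfies \eqref{eq:Seshadri}. Thus $L|_V$ has positive Seshadri constant at $x$, and it is big. We conclude by Lemma \ref{lemma:Keel} (3).
\end{proof}

In order to glue the strata, we need to know how the boundary meets the fibres. The assertion on \'etaleness will control inseparability.

\begin{proposition}\label{proposition:connected}
Let $T_0$ be a stratum on which $L$ is semiample, with fibration $f\colon T_0\to Z_0$. Assume that $S\cap f^{-1}(z)$ is disconnected for a point $z$. Then it has exactly two connected components. Each of them meets only one irreducible component $S_1$ of $S\subset T_0$, and the Stein factorization of $S_1\to Z_0$ is \'etale over $Z_0$ at the corresponding point.
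\end{proposition}
\begin{proof}
Take any decomposition of $S\cap f^{-1}(z)$ into two disjoint non-empty closed sets. Over a suitable affine \'etale neighbourhood $Z$ of $z$, it extends to a decomposition $S=S^*\sqcup S''$ on $T=T_0\times_{Z_0}Z$, and we are in the local case. Since the decomposition is arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
S^*\text{ is irreducible and }H^0(S^*,\mcO_{S^*})=\mcO(Z).
\end{equation}

We use Subsection \ref{subsection:raising} with $S'=S^*$ and $L'=0$. Let $s$ be $1$ on $S^*$ and $0$ on $S''$. Let $v$ be the order along a component $S_0$ of $S''$ which meets the fibre over $z$. Then $\ld(v)=0$. For $N$ sufficiently ample, let $t(N)$ be the largest integer $\mu$ for which $\Lift(0,\mu)$ holds. It exists by Lemma \ref{lemma:lift} (2), because the fibre of $f$ is connected.

\step{1}\emph{Let $l_0\ge1$ and $0\ne\sigma\in\mcA(l_0N)$. If the divisor of zeros of $\sigma$ is transverse along $S^*$, then $v(\sigma)\le l_0t(N)$.}

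Take this divisor as $G$. Apply Proposition \ref{proposition:step} (2) with $\Lambda=\{\sigma\}$, $b=1$, $i=j=0$, $l$ large and $\alpha=l-l_0$. This is allowed, since $l(M-L)\in\mcN$ in the local case. If $v(\sigma)>l_0t(N)$, then $\Lift(0,\mu')$ holds for some $\mu'>t(N)$. As $v$ takes integral values, this contradicts the definition of $t(N)$.

\step{2}\emph{For $N=N_0$, the same inequality holds without transversality.}

Set $t=t(N)$, and suppose that $v(\sigma)\ge l_0t+1$. By Lemma \ref{lemma:toroidal}, there is a sequence of blow-ups $Y_1\to Y$, inducing $T_1\to T$, after which the divisor of zeros of $\sigma$ is transverse. Choose $k_0$ and an effective exceptional divisor $\Xi$ on $Y_1$ such that $H=k_0N-\Xi$ is sufficiently ample for $T_1$.

On each stratum contained in $S^*$, choose a point $x_i\notin\Supp E$. Choose $x_i'\in T_1$ above it. Take $h_0\in H^0(T,N)$ which does not vanish at any $x_i$. Take $h\in H^0(T_1,H)$ which does not vanish at any $x_i'$, nor identically on any stratum.

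For $k\ge1$, apply Step 1 on $T_1$ to the section $\sigma^kh$ of the sufficiently ample divisor $H+kl_0N$. We obtain $t(H+kl_0N)\ge k(l_0t+1)$ on $T_1$. So $hh_0^{kl_0}$ has a lift $u_k$ with $v(u_k)\ge k(l_0t+1)$, and $u_k(x_i')\ne0$.

Let $\sigma_k$ be the product of $u_kh$ and the equation of $2\Xi$. By Lemma \ref{lemma:admissible} (1) on $T_1$, it is an admissible section of $(kl_0+2k_0)N$ on $T$. Moreover,
\[
\ord_{x_i}\sigma_k\le2\mult_{x_i'}(\Xi|_{T_1}).
\]
Fix $q$ larger than these bounds, which do not depend on $k$. Fix $e$ so large that $(1-q)K+(qe-2k_0)N$ is sufficiently ample and its sections surject onto $\bigoplus_i\mcO_T/\mfm_{x_i}^{[q]}$. Now take $k=qk_1$ with $k_1>et$. Since $\sigma_k\notin\mfm_{x_i}^{[q]}$, this divisor has a section $h'$ for which
\[
\sigma':=\Tr_q(\sigma_kh')\in\mcA\big((k_1l_0+e)N\big)
\]
does not vanish at any $x_i$. Thus Step 1 applies to $\sigma'$. However, \eqref{eq:valuation} gives
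\[
v(\sigma')\ge k_1(l_0t+1)>(k_1l_0+e)t,
\]
which is a contradiction.

\step{3}\emph{Proof of \eqref{eq:goal}.}

Let $u_0,\dots,u_e$ be lifts of generators of $H^0(T,N)$, with $v(u_i)\ge t$. They define a rational map $\psi\colon T\dashrightarrow\mbP^e_Z$. Let $\Psi$ be the closure of its image. As $N$ is very ample, $\psi$ agrees on $S^*\setminus\Supp E$ with a closed embedding of $S^*$ in $\Psi$.

Suppose that $\dim\Psi=\dim T$. Then some form over $\mcO(Z)$, of degree $l_0\ge1$, vanishes on the image of $S_0$ but not on $\Psi$. Evaluating it at the $u_i$, we get a non-zero $\sigma\in\mcA(l_0N)$ with $v(\sigma)>l_0t$. This contradicts Step 2.

Hence $\Psi=S^*$. So $S^*$ is irreducible, and its function field embeds in that of $T$ over $Z$. The ring $H^0(S^*,\mcO_{S^*})$ is integral over $\mcO(Z)$ and $T$ is normal. Therefore this ring is contained in $H^0(T,\mcO_T)=\mcO(Z)$.
\end{proof}

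\begin{proposition}\label{proposition:boundary}
Let $T$ be a stratum. If $L$ is semiample on every stratum properly contained in $T$, then it is semiample on $S\subset T$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:glue}, it suffices to show that the classes in $S$ are closed. For a stratum $W\subset S$, let $f_W\colon W\to Z_W$ be the semiample fibration, and let $L_W$ be the ample $\mbQ$-divisor on $Z_W$ induced by $L$. An inclusion $W'\subset W$ induces a finite morphism $Z_{W'}\to Z_W$ which respects these polarizations. Fix a finite field $\mbF$ over which all these data are defined.

A \emph{cell} is a pair $(W,z)$ with $z\in Z_W(\mbK)$. Its \emph{field} is the residue field $\mbF(z)\subset\mbK$. We write $(W',z')\le(W,z)$ if $W'\subset W$ and $z'$ maps to $z$. A class in $S$ is the union of the fibres $f_W^{-1}(z)$ over a connected component $\mathcal C$ of this partially ordered set. Each cell is comparable to finitely many others. So it is enough to show that $\mathcal C$ has finitely many minimal cells.

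We claim that all minimal cells below a cell $(W,z)$ have the same field. We argue by induction on $\dim W$. Let $S_W$ be the union of the strata properly contained in $W$. If $S_W\cap f_W^{-1}(z)$ is empty, then $(W,z)$ is minimal. If it is connected, then so is the set of cells strictly below $(W,z)$, and the claim follows by induction. Otherwise, Proposition \ref{proposition:connected} shows that there are exactly two cells strictly below $(W,z)$, and that their fields are finite separable extensions of $\mbF(z)$. An automorphism of $\mbK$ over $\mbF(z)$ fixes one of these cells if and only if it fixes the other. Hence the two fields are equal, and the claim is proved.

It follows that all minimal cells of $\mathcal C$ have the same field. Fix one of them, $(W,z)$, and let $V$ be the normalization of the closure of $z$ in $Z_W$ over $\mbF$. Let $(W',z')$ be another one. The points $z$ and $z'$ are related by a chain of finite morphisms which respect the polarizations. So the closure of $(z,z')$ in $Z_W\times Z_{W'}$ over $\mbF$ is finite over the closure of $z$, and $L_W\equiv L_{W'}$ on it. It is also birational to the closure of $z$, since $\mbF(z')=\mbF(z)$.

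Thus $z'$ is the image of $z$ under an $\mbF$-morphism $g\colon V\to Z_{W'}$ with $g^*L_{W'}\equiv L_W|_V$. The graphs of such morphisms have a fixed Hilbert polynomial. As $\mbF$ is finite, there are only finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Clearly (1) implies (2), and (2) implies (3). Assume (3). Let $\pi\colon Y\to X$ be a log resolution, and choose $m\ge2$ such that $mD$ is Cartier. Set $L=\pi^*(mD)$. Then $M=\pi^*((m-1)D+M_X)$ is nef, so we are in the setting of Section \ref{section:trace}.

Let $T$ be a stratum. Then $V=\pi(T)$ is a log canonical stratum. Take $\lambda$ as in (3), and set
\[
Q=\frac1{1+\lambda}\,\pi^*(D+\lambda M_X).
\]
The divisors $Q$, $M-Q$ and $m(1+\lambda)Q-L$ are nef. Further, $Q|_T$ is abundant, because $\kappa$ and $\nu$ are preserved by the surjection from $T$ to the normalization of $V$.

By induction on $\dim T$, Propositions \ref{proposition:boundary} and \ref{proposition:extension} show that $L|_T$ is semiample. Taking $T=Y$ and using Lemma \ref{lemma:Keel} (2), we conclude that $D$ is semiample.
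\end{proof}

\section{Applications and the role of the assumptions}

We use adjunction in the following form (\cite[Sections 4.1 and 4.2]{KollarBook}). Let $V$ be a log canonical stratum which is a divisor, or at whose generic point $(X,\Delta)$ is snc. Then its normalization $\overline V$ carries a log canonical pair with $K_{\overline V}+\Delta_{\overline V}\sim_{\mbQ}(K_X+\Delta)|_{\overline V}$.

\begin{proof}[Proof of Corollary \ref{corollary:bpf}]
We check condition (3) of Theorem \ref{theorem:main}. In the first two cases we may take $\lambda=1$. In the third case, both $D|_{\overline V}$ and $D|_{\overline V}-(K_{\overline V}+\Delta_{\overline V})$ are nef. On a normal projective surface over $\Fp$, this implies that $D|_{\overline V}$ is semiample (\cite[Theorem 1.4]{MNW}). So we may take $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:abundance}]
For (1), apply Theorem \ref{theorem:main} with $M_X=0$ or $M_X=2D$.

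For (2), it is enough, by (1) and adjunction, to know abundance for log canonical pairs of dimension at most three over $\Fp$. For surfaces, use \cite[Theorem 1.4]{MNW} again. For threefolds, the case $\nu=0$ is Lemma \ref{lemma:Keel} (1), the case $\nu=3$ is \cite[Theorem 1.1]{MNW}, and the case $\nu=2$ is \cite{ZXu}. The case $\nu=1$ is proved in the preprint \cite{OAI} for $p>3$, and in the preprint \cite{BWX} for $p>42$.
\end{proof}

Next, we explain what separates Theorem \ref{theorem:main} from the literal generalization of Theorem \ref{theorem:NW}. Consider the following statements about a nef $\mbQ$-Cartier divisor $D$ on an arbitrary $n$-dimensional projective log canonical pair $(X,\Delta)$ over $\Fp$.
\begin{itemize}
\item[$(\mathrm B_n)$] If $D-(K_X+\Delta)$ is nef and big, then $D$ is semiample.
\item[$(\mathrm A_n)$] If $D-(K_X+\Delta)$ is nef, then $D$ is abundant.
\end{itemize}

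\begin{proposition}\label{proposition:cone}
The statement $(\mathrm B_n)$ implies $(\mathrm A_{n-1})$, even with ``abundant'' replaced by ``semiample''. Conversely, if $(\mathrm A_m)$ holds for all $m<n$, then $(\mathrm B_n)$ holds for dlt pairs which admit a log resolution.
\end{proposition}
\begin{proof}
Let $(V,\Delta_V)$ and $D_V$ be as in $(\mathrm A_{n-1})$. Let $g\colon X=\mbP(\mcO_V\oplus A)\to V$, with $A$ ample. Denote the negative and positive sections by $V_-$ and $V_+$. The pair $(X,V_-+g^*\Delta_V)$ is log canonical, and
\[
g^*D_V-(K_X+V_-+g^*\Delta_V)\sim_{\mbQ}V_++g^*(D_V-K_V-\Delta_V)
\]
is nef and big. So $(\mathrm B_n)$ shows that $D_V$ is semiample. The converse follows from adjunction and Theorem \ref{theorem:main}, with $\lambda=1$ on $X$ and $\lambda=0$ on the centres.
\end{proof}

\begin{remark}
The nefness of $M_X$ cannot be omitted from Theorem \ref{theorem:main}. Indeed, Totaro \cite{Totaro} constructed a nef and big line bundle on a smooth projective threefold over $\Fp$ which is not semiample.

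The theorem also fails over every algebraically closed field $k$ which is not the algebraic closure of a finite field, as the following standard example shows. Blow up $\mbP^2$ at four points on each side of a triangle, away from the vertices. Let $\Delta$ be the strict transform of the triangle, let $H$ be the pullback of a line, and set $D=\Delta+H$. Then $K_X+\Delta\sim0$, and $D$ is nef, big, and trivial on each component of $\Delta$. So condition (2) holds. By moving one of the points, we can make $D|_\Delta\in\Pic^0(\Delta)\simeq k^*$ non-torsion, and then $D$ is not semiample.
\end{remark}

\begin{thebibliography}{MNW15}

\bibitem[BWX26]{BWX} F.~Bernasconi, J.~Witaszek and Z.~Xu, \emph{Abundance for threefolds in characteristic $p>42$}, arXiv:2610.10439.

\bibitem[Bir16]{Birkar} C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

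\bibitem[Bir24]{BirkarConn} C.~Birkar, \emph{On connectedness of non-klt loci of singularities of pairs}, J. Differential Geom. \textbf{126} (2024).

\bibitem[BW17]{BW} C.~Birkar and J.~Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. \textbf{313} (2017).

\bibitem[CTX15]{CTX} P.~Cascini, H.~Tanaka and C.~Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[CP08]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

\bibitem[FS20]{FS} S.~Filipazzi and R.~Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, arXiv:2010.08018.

\bibitem[FW20]{FW} S.~Filipazzi and J.~Waldron, \emph{Connectedness principle for 3-folds in characteristic $p>5$}, arXiv:2010.08414.

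\bibitem[Fuj00]{Fujino} O.~Fujino, \emph{Abundance theorem for semi log canonical threefolds}, Duke Math. J. \textbf{102} (2000).

\bibitem[FG14]{FG} O.~Fujino and Y.~Gongyo, \emph{Log pluricanonical representations and the abundance conjecture}, Compos. Math. \textbf{150} (2014).

\bibitem[Fuk00]{Fukuda} S.~Fukuda, \emph{On numerically effective log canonical divisors}, arXiv:math/0004063.

\bibitem[Gow05]{Goward} R.~Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005).

\bibitem[HW22]{HW} C.~Hacon and J.~Witaszek, \emph{The minimal model program for threefolds in characteristic 5}, Duke Math. J. \textbf{171} (2022).

\bibitem[HNT20]{HNT} K.~Hashizume, Y.~Nakamura and H.~Tanaka, \emph{Minimal model program for log canonical threefolds in positive characteristic}, Math. Res. Lett. \textbf{27} (2020).

\bibitem[Kaw85]{Kawamata} Y.~Kawamata, \emph{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. \textbf{79} (1985).

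\bibitem[Kee99]{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

\bibitem[Kee03]{Keeler} D.~Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra \textbf{259} (2003).

\bibitem[Kol08]{KollarQuot} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, with an appendix by C.~Raicu, arXiv:0812.3608.

\bibitem[Kol13]{KollarBook} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol16]{KollarTor} J.~Koll\'ar, \emph{Partial resolution by toroidal blow-ups}, arXiv:1608.02518.

\bibitem[MNW15]{MNW} D.~Martinelli, Y.~Nakamura and J.~Witaszek, \emph{On base point free theorem for log canonical threefolds over the algebraic closure of a finite field}, Algebra Number Theory \textbf{9} (2015); arXiv:1407.5146.

\bibitem[NW16]{NW} Y.~Nakamura and J.~Witaszek, \emph{On base point free theorem and Mori dream spaces for log canonical threefolds over the algebraic closure of a finite field}, arXiv:1603.06197.

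\bibitem[OAI26]{OAI} OpenAI, \emph{Log abundance in numerical dimension one for threefolds in positive characteristic}, preprint (2026), github.com/openai/math.

\bibitem[Pat14]{Patakfalvi} Zs.~Patakfalvi, \emph{Semi-positivity in positive characteristics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[Ree89]{Rees} D.~Rees, \emph{Izumi's theorem}, in Commutative algebra (Berkeley, 1987), Springer, 1989.

\bibitem[Sch09]{Schwede} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009).

\bibitem[Siu98]{Siu} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998).

\bibitem[Tot09]{Totaro} B.~Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Wal26]{Waldron} J.~Waldron, \emph{The cone theorem for effective fourfold pairs in characteristic $p>5$}, arXiv:2608.14236.

\bibitem[Xu13]{Xu} C.~Xu, \emph{On base point free theorem of threefolds in positive characteristic}, arXiv:1311.3819.

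\bibitem[Xu23]{ZXu} Z.~Xu, \emph{Abundance for threefolds in positive characteristic when $\nu=2$}, arXiv:2307.03938.

\end{thebibliography}

\end{document}
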